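\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{pro}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem*{main}{Main Theorem}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\scC}{\mathscr C}
\newcommand{\tC}{\widetilde{\mathscr C}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\fra}{\mathfrak a}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\sS}{\mathsf S}
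\newcommand{\sW}{\mathsf W}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hc}{\mathbin{\nabla}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Trop}{Trop}

\title[Crystal Structure on Quantum Open Richardson Varieties]
{Categorified Crystal Structure on Quantum Open Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a quiver Hecke algebra of any symmetrizable type over any field, and let $v\le w$ be Weyl group elements. The localized category $\tC_{w,v}$ of Kashiwara--Kim--Oh--Park is the monoidal category attached to the open Richardson variety of the pair $(w,v)$. We show that its simple objects form a crystal. For each reduced word of $w$ we give an isomorphism onto an explicit tensor product of crystals whose underlying set is $\bbZ^{\ell(w)-\ell(v)}$. These isomorphisms glue to a canonical identification of the simple objects with the tropical points of the Langlands dual open Richardson variety. The case $v=e$ of the crystal isomorphism is due to Nakashima for the longest element in finite type, and to Kashiwara--Nakashima in general.
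\end{abstract}

\maketitle

\section{Introduction}

The quiver Hecke algebra $R$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} attaches to a symmetrizable Kac--Moody algebra $\frg$ a monoidal category $R$-gmod, whose Grothendieck ring is the quantum unipotent coordinate ring. By a theorem of Lauda and Vazirani \cite{LV}, its simple modules form the crystal $B(\infty)$. The operator $\tf_i$ takes the head of the convolution product with the one-dimensional module $L(i)$.

Another family of crystals comes from geometry. For a reduced word $\bfi=i_1\cdots i_\ell$ of a Weyl group element $w$, the cellular crystal $\bbB_\bfi=B_{i_1}\ot\cdots\ot B_{i_\ell}$ is a crystal structure on $\bbZ^\ell$. It is the tropicalization of a geometric crystal on a Schubert cell of the Langlands dual group \cite{BK,N1}.

Localization connects the two families. Kashiwara, Kim, Oh and Park \cite{strat,Loc,Loc2} defined a subcategory $\scC_{w,v}$ of $R$-gmod for each pair $v\le w$. Inverting the determinantial modules $\mathbf M(w\Lm,v\Lm)$ gives a category $\tC_{w,v}$, which categorifies the coordinate ring of an open Richardson variety. It receives an exact monoidal functor $\Phi$ from a larger module category $\scC_{*,v}$. Let $\bbB(\tC_{w,v})$ be the set of its simple objects up to isomorphism and grading shift.

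Nakashima \cite{N2} proved that, in finite type, $\bbB(\tC_{w_0,e})$ is a crystal isomorphic to $\bbB_\bfi$. He conjectured the same for $\bbB(\tC_{w,e})$ with arbitrary $\frg$ and $w$, and this was proved by Kashiwara and Nakashima \cite{KN}; see also Jung and Park \cite{JP}. For $v\ne e$ and symmetric $R$, monoidal seeds of $\scC_{w,v}$ were constructed by Bi \cite{Bi} and by Kashiwara, Kim, Oh and Park \cite{seed}. To our knowledge, the crystal isomorphism has not been extended beyond $v=e$.

In this article we treat all pairs $v\le w$. Put
\[
I_{w,v}=\{j\in I\mid v<s_jv\le w\}.
\]
These will turn out to be exactly the indices for which $\Phi(L(j))$ is defined and non-zero. The rightmost reduced subword of $\bfi$ for $v$ omits $\ell(w)-\ell(v)$ letters. Each omitted letter determines a positive root $\gamma_k$, and we form a tensor product $\bbB_{\bfi,v}=\bigotimes_kB_{\gamma_k}$ of crystals, each a copy of $\bbZ$.

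\begin{main}
Let $\frg$ be symmetrizable, let the base field be arbitrary, and let $v\le w$.
\begin{enumerate}
\item For $j\in I_{w,v}$ and a simple object $X$ of $\tC_{w,v}$, the object $\Phi(L(j))\circ X$ has a simple head $\widetilde F_jX$. These operators make $\bbB(\tC_{w,v})$ a crystal.
\item For every reduced word $\bfi$ of $w$ there is an explicit isomorphism of crystals
\[
\tPsi_{\bfi,v}:\bbB(\tC_{w,v})\xrightarrow{\ \sim\ }\bbB_{\bfi,v}=\bbZ^{\ell(w)-\ell(v)}.
\]
\item For two reduced words $\bfi,\bfj$ of $w$, the map $\tPsi_{\bfj,v}\tPsi_{\bfi,v}^{-1}$ is the tropicalization of the transition map between the corresponding Marsh--Rietsch charts of the Langlands dual open Richardson variety.
\end{enumerate}
\end{main}

Thus $\bigsqcup_{v\le w}\bbB(\tC_{w,v})$ is identified, cell by cell, with the Langlands dual flag manifold over the tropical semifield (cf.\ \cite{Lus,BH1}). The crystals for different $v$ are related: $\bbB(\tC_{w,s_jv})$ is the set of $j$-strings of $\bbB(\tC_{w,v})$. One property of the case $v=e$ does not persist, namely connectedness. We determine exactly when it holds.

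The proof has two ingredients. The first is a Kashiwara embedding for $\scC_{*,v}$, which reads $\bfi$ from the right. The second is an induction which reads $\bfi$ from the left and applies, at each letter, either $\te_i^{\max}$ or a Saito reflection. The same division into two cases underlies the construction of seeds in \cite{seed}. We do not use the theorems of \cite{N2,KN}, cluster algebras, or any comparison of simple modules with the dual canonical basis.

Sect.~2 fixes notation, and Sect.~3 introduces $\bbB_{\bfi,v}$. Sect.~4 treats modules over quiver Hecke algebras, and Sect.~5 reviews the localization. The main induction is in Sect.~6. Parts (1) and (2) of the Main Theorem are proved in Sect.~7, and part (3) in Sect.~8. Sect.~9 contains applications to connectedness, to non-reduced words and to the operator $\tilde\fra$ of \cite{N2}.

\section{Preliminaries}

Let $\frg=\frn\oplus\mathfrak t\oplus\frn_-$ be a symmetrizable Kac--Moody algebra with finite index set $I$, simple roots $\al_i$, simple coroots $h_i$ and fundamental weights $\Lm_i$. Put $\rho=\sum_i\Lm_i$. Let $P\supset P_+$ be the weight lattice and the set of dominant weights, and let $Q\supset Q_+=-Q_-$ be the root lattice and its positive cone. Fix an invariant form with $(\al_i,\al_i)\in2\bbZ_{>0}$. A statement holds for $\Lm\gg0$ if it holds on some translate of $P_+$.

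Let $W$ be the Weyl group, with the Bruhat order $\le$, and put
\[
I_v=\{j\in I\mid s_jv>v\}=\{j\in I\mid v^{-1}\al_j>0\}.
\]
We use the lifting property: if $v\le w$ and $s_iw<w$, then $\min(v,s_iv)\le s_iw$ and $\max(v,s_iv)\le w$. The same holds for right multiplication.

\section{Crystals}

\subsection{Conventions}
We use crystals in the sense of \cite{Kas}, and often keep only the operators indexed by a subset of $I$. In a tensor product,
\[
\vep_j(b\ot b')=\max\bigl(\vep_j(b),\,\vep_j(b')-\lan h_j,\wt b\ran\bigr),
\]
and $\tf_j$ acts on the first factor if $\varphi_j(b)>\vep_j(b')$ and on the second otherwise.

For a positive root $\gamma$ let $B_\gamma=\{b_\gamma(n)\mid n\in\bbZ\}$, with $\wt b_\gamma(n)=-n\gamma$. If $\gamma=\al_j$, put $\vep_j(b_\gamma(n))=n=-\varphi_j(b_\gamma(n))$ and $\tf_jb_\gamma(n)=b_\gamma(n+1)$, with $\te_j=\tf_j^{-1}$. If $\gamma\ne\al_j$, put $\vep_j=\varphi_j=-\infty$ and $\te_j=\tf_j=0$. Thus $B_{\al_j}$ is the usual crystal $B_j$.

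\subsection{Cellular crystal $\bbB_{\bfi,v}$}
Let $\bfi=i_1\cdots i_\ell$ be a reduced word of $w$. For $v\in W$ define
\begin{equation}\label{vk}
v_\ell=v,\qquad v_{k-1}=\min(v_k,\,v_ks_{i_k}).
\end{equation}
By the lifting property, $v_0=e$ if and only if $v\le w$. Assume this from now on; then $(v_k)$ is the positive subexpression of \cite{MR}. Put
\[
K=K(\bfi,v)=\{k\mid v_{k-1}=v_k\},\qquad \gamma_k=v_k\al_{i_k}>0\quad(k\in K),
\]
and $K_j=\{k\in K\mid\gamma_k=\al_j\}$. We have $|K|=\ell(w)-\ell(v)$.

\begin{df}
The \emph{cellular crystal} of $(\bfi,v)$ is $\bbB_{\bfi,v}=\bigotimes_{k\in K}B_{\gamma_k}$, with the factors in increasing order and the operators indexed by $I_v$.
\end{df}

We write its elements as $x=(x_k)_{k\in K}$. For $j\in I_v$ and $k\in K_j$ put
\[
\sigma_k(x)=x_k+\sum_{l\in K,\ l<k}\lan h_j,\gamma_l\ran x_l .
\]
Then $\vep_j(x)=\max_{k\in K_j}\sigma_k(x)$. If $K_j\neq\emptyset$, then $\tf_j$ is bijective, and it adds $1$ to $x_k$ for the largest $k$ attaining this maximum. Its orbits are the \emph{$j$-strings}.

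\begin{lem}\label{subword}
Let $j\in I_v$. Then $j\in I_{v_k}$ for all $k$, and $K_j\ne\emptyset$ if and only if $j\in I_{w,v}$. In that case let $r=\max K_j$. The sequence \eqref{vk} for $s_jv$ is $s_jv_k$ for $k\ge r$ and $v_k$ for $k<r$. In particular $K(\bfi,s_jv)=K\setminus\{r\}$.
\end{lem}

\begin{proof}
A reduced word of $v_k$ is the beginning of one of $v$, so $j\in I_{v_k}$. Run \eqref{vk} for $s_jv$ and suppose that the $k$-th term is $s_jv_k$. The root $v_k\al_{i_k}$ is not $-\al_j$, because $v_k^{-1}\al_j>0$. If it is not $\al_j$ either, it has the same sign as $s_jv_k\al_{i_k}$, and the next term is $s_jv_{k-1}$. If it is $\al_j$, the next term is $s_jv_ks_{i_k}=v_k=v_{k-1}$. So the sequence ends at $e$ if $K_j\ne\emptyset$, and at $s_j$ otherwise.
\end{proof}

\subsection{Translations and strings}
For $\lm\in P$ put
\[
m_k(\lm)=\lan h_{i_k},s_{i_{k+1}}\cdots s_{i_\ell}\lm\ran\quad(1\le k\le\ell),\qquad
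\bfh_\lm=(m_k(\lm))_{k\in K}\in\bbB_{\bfi,v}.
\]
For $v=e$ these are the vectors used in \cite{N2}.

\begin{lem}\label{transl}
We have $\wt\bfh_\lm=w\lm-v\lm$. For $j\in I_{w,v}$,
\[
\vep_j(x+\bfh_\lm)=\vep_j(x)-\lan h_j,w\lm\ran,\qquad \tf_j(x+\bfh_\lm)=\tf_j(x)+\bfh_\lm .
\]
\end{lem}

\begin{proof}
Put $\lm_k=v_ks_{i_{k+1}}\cdots s_{i_\ell}\lm$, so that $\lm_0=w\lm$ and $\lm_\ell=v\lm$. For $k\notin K$ we have $\lm_{k-1}=\lm_k$. For $k\in K$ we have $\lm_{k-1}=s_{\gamma_k}\lm_k=\lm_k-m_k(\lm)\gamma_k$. This gives the weight. For $k\in K_j$ it also gives $\lan h_j,\lm_{k-1}\ran=-m_k(\lm)$. Hence
\[
\sigma_k(\bfh_\lm)=m_k(\lm)+\lan h_j,\lm_{k-1}-w\lm\ran=-\lan h_j,w\lm\ran ,
\]
which does not depend on $k$.
\end{proof}

For $j\in I_{w,v}$ and $r=\max K_j$, define $p_j:\bbB_{\bfi,v}\to\bbB_{\bfi,s_jv}$ by $p_j(x)_k=x_k$ for $k\notin K_j$ and
\begin{equation}\label{pj}
p_j(x)_k=x_k+\max_{l\in K_j,\,l\ge k}\sigma_l(x)-\max_{l\in K_j,\,l>k}\sigma_l(x)\qquad(k\in K_j\setminus\{r\}).
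\end{equation}

\begin{lem}\label{string}
The map $p_j$ is surjective, its fibers are the $j$-strings, and $p_j(x+\bfh_\lm)=p_j(x)+\bfh_\lm$. If $\sigma_r(x)=\vep_j(x)$, then $p_j$ simply deletes $x_r$.
\end{lem}

\begin{proof}
The last assertion is clear, and it gives surjectivity. The formula for translations follows from the proof of Lemma~\ref{transl}.

Suppose that $\tf_j$ acts on $x$ at the position $k_0$. It adds $0$, $1$ or $2$ to $\sigma_l$ according as $l<k_0$, $l=k_0$ or $l>k_0$, and it adds $1$ to $\vep_j$. For $k<k_0$ the two maxima in \eqref{pj} are equal, both before and after. For $k>k_0$ both increase by $2$. For $k=k_0<r$ the right side changes by $1+1-2=0$. Thus $p_j\tf_j=p_j$.

If $k_0<r$, then $\vep_j-\sigma_r$ decreases by $1$. So $\sigma_r=\vep_j$ holds at $\tf_j^nx$ for large $n$, and from then on $\tf_j$ only increases $x_r$. Hence each fiber is a single string.
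\end{proof}

Suppose now that $i=i_1\in I_v$, and put $\bfi'=i_2\cdots i_\ell$. Then $v_1=e$ by Lemma~\ref{subword}, so $\bbB_{\bfi,v}=B_i\ot\bbB_{\bfi',v}$. We have $\tf_i(n,y)=(n+1,y)$ if $n+\vep_i(y)<0$, and $\tf_i(n,y)=(n,\tf_iy)$ otherwise. Write $\bfh_\lm=(m_1(\lm),\bfh'_\lm)$.

\begin{lem}\label{first}
\begin{enumerate}
\item If $\vep_i(y)\le0$ and $m_1(\lm)\ge0$, then $\tf_i^a(0,y)+\bfh_\lm=\tf_i^{a+m_1(\lm)}(0,y+\bfh'_\lm)$ for $a\ge0$.
\item Every $(n,z)$ with $n\ge0$ equals $\tf_i^a(0,y)$ for some $a\ge0$ and some $y$ with $\vep_i(y)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{transl} we may take $a=0$, and we have $\vep_i(y+\bfh'_\lm)\le-m_1(\lm)$. So all $m_1(\lm)$ operators act on the first factor.

(2) Take $b=\max(0,n+\vep_i(z))$, $y=\te_i^bz$ and $a=n+b$.
\end{proof}

\section{Quiver Hecke Algebra and its modules}

\subsection{The crystal of simple modules}
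Let $R=\bigoplus_{\beta\in Q_+}R(\beta)$ be a quiver Hecke algebra of type $\frg$ over a field, with arbitrary parameters (see \cite{Loc}). Let $R$-gmod be its category of finite-dimensional graded modules, with the convolution product $\circ$ and the unit $\one$. \emph{Grading shifts are ignored throughout.} We write $M\hc N=\hd(M\circ N)$, and $L(i^n)=L(i)^{\circ n}$ for the simple $R(n\al_i)$-module. Reversing the order of the strands gives an involution $\fra$ of $R$-gmod with $\fra(M\circ N)\cong\fra N\circ\fra M$.

For a non-zero $R(\beta)$-module $M$ put $\wt M=-\beta$ and
\[
\sW(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad \sW^*(M)=\beta-\sW(M).
\]
Let $E_iM=e(\al_i,\beta-\al_i)M$. Let $E_i^{(n)}$ be the divided powers, which are exact functors, and let $\vep_i(M)=\max\{n\mid E_i^nM\ne0\}$. Let $\cB$ be the set of simple modules, with the crystal operators $\tf_iX=L(i)\hc X$ and $\te_iX=\hd E_iX$. A star denotes conjugation by $\fra$; for instance $\tf_i^*X=X\hc L(i)$. Put
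\[
d_i(X)=\vep_i(X)+\vep_i^*(X)+\lan h_i,\wt X\ran .
\]
We use the following standard facts and their starred versions \cite{KL,LV,jams}. Here $X,Y\in\cB$.

\begin{enumerate}
\item[(R1)] For non-zero modules, $\sW(M\circ N)=\sW(M)+\sW(N)$ and $\vep_i(M\circ N)=\vep_i(M)+\vep_i(N)$. If $a=\vep_i(X)$ and $b=\vep_i(Y)$, then $E_i^{(a)}X\cong\te_i^aX=:\te_i^{\max}X$ and $E_i^{(a+b)}(X\circ Y)\cong\te_i^{\max}X\circ\te_i^{\max}Y$. The module $L(i^n)\circ X$ has the simple head $\tf_i^nX$.
\item[(R2)] $\cB\cong B(\infty)$, and $X\mapsto\te_i^{*\max}X\ot b_{\al_i}(\vep_i^*(X))$ is a strict embedding $\cB\to\cB\ot B_i$.
\item[(R3)] $d_i(X)\ge0$ and $d_i(\tf_iX)=d_i(\tf_i^*X)=\max(d_i(X)-1,0)$. If $d_i(X)=0$, then $L(i)\circ X\cong X\circ L(i)$ is simple. If $d_i(X)>0$, then $\te_i^{\max}\tf_i^*X=\tf_i^*\te_i^{\max}X$.
\end{enumerate}

Following \cite{strat,Loc2}, define full subcategories by
\[
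\scC_u=\{M\mid\sW(M)\subset uQ_-\},\qquad \scC_{*,u}=\{M\mid\sW^*(M)\subset uQ_+\},\qquad \scC_{w,v}=\scC_w\cap\scC_{*,v}.
\]
Let $\cB_u$, $\cB_{*,u}$ and $\cB_{w,v}$ be their sets of simple modules. These categories are closed under subquotients and convolution. Moreover $\scC_u$ is closed under every $E_i^*$, and $\scC_{*,u}$ under every $E_i$. If $s_iu>u$, then $L(i)\in\scC_{*,u}$ and $\vep_i=0$ on $\cB_u$. If $s_iu<u$, then $L(i)\in\scC_u$ and $\vep_i^*=0$ on $\cB_{*,u}$.

\subsection{Saito reflections}
For $X\in\cB$ with $\vep_i^*(X)=0$ put $\sS_iX=\te_i^{\max}\tf_i^{*n}X$, where $n\ge d_i(X)$. By (R3) this does not depend on $n$. It defines a bijection from $\{\vep_i^*=0\}$ to $\{\vep_i=0\}$, with inverse $\te_i^{*\max}\tf_i^n$ for $n\gg0$. This is Saito's reflection \cite{Sai}. We have $\wt\sS_iX=s_i\wt X$ and $\fra\sS_i\fra=\sS_i^{-1}$. By (R3),
\begin{equation}\label{saito}
\sS_i\,\te_i^{*\max}X=\tf_i^{*\,d_i(X)}\,\te_i^{\max}X\qquad(X\in\cB).
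\end{equation}

The next three lemmas belong to the theory of cuspidal decompositions and reflections (cf.\ \cite{TW,strat,seed}). We include direct proofs of the forms that we need.

\begin{lem}\label{quot}
Let $X,Y\in\cB$ satisfy $\vep_i^*=0$, and let $T$ be a simple quotient of $X\circ Y$. Then $\sS_iT$ is a quotient of $\sS_iX\circ\sS_iY$. The same holds with $\vep_i$ and $\sS_i^{-1}$ in place of $\vep_i^*$ and $\sS_i$.
\end{lem}

\begin{proof}
Note that $\vep_i^*(T)=0$. Take $n\gg0$, so that $d_i=0$ on $\hat X=\tf_i^{*n}X$, $\hat Y=\tf_i^{*n}Y$ and $\hat T=\tf_i^{*2n}T$. By (R1) the kernel of $Y\circ L(i^n)\to\hat Y$ is killed by $E_i^{*n}$, and likewise for $X$. Since $\vep_i^*(\hat T)=2n$, the surjection $X\circ Y\circ L(i^{2n})\to\hat T$ factors through
\[
X\circ\hat Y\circ L(i^n)\cong X\circ L(i^n)\circ\hat Y,
\]
and then through $\hat X\circ\hat Y$. The vanishing of $d_i$ gives $\vep_i(\hat T)=\vep_i(\hat X)+\vep_i(\hat Y)$. Now apply $E_i^{(\vep_i(\hat T))}$. The second assertion follows by applying $\fra$.
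\end{proof}

\begin{lem}\label{refl}
Let $s_iu<u$, and let $X\in\cB$ satisfy $\vep_i^*(X)=0$. Then
\[
X\in\cB_u\iff\sS_iX\in\cB_{s_iu},\qquad X\in\cB_{*,u}\iff\sS_iX\in\cB_{*,s_iu}.
\]
\end{lem}

\begin{proof}
Put $Y=\sS_iX$ and $Z=\tf_i^{*b}X=\tf_i^aY$ with $b\gg0$. Then $\beta=-\wt Z$ satisfies $\lan h_i,\beta\ran=a+b$. The character $f_{\nu_1}\cdots f_{\nu_n}\mapsto\dim e(\nu)Z$ is a linear form $\chi$ on $U(\frn_-)$ \cite{KL}. It vanishes on $U(\frn_-)f_i^{b+1}$ and on $f_i^{a+1}U(\frn_-)$.

Regard $U(\frn_-)/U(\frn_-)f_i^{b+1}$ as a $\frg$-module of highest weight $b\Lm_i$. The $i$-th $\mathfrak{sl}_2$ acts locally finitely on it and on its contragredient dual. In that dual we have $h_i\chi=-a\chi$ and $e_i^{a+1}\chi=0$, so $f_i\chi=0$. Hence $U(\frn)\chi$ is a finite-dimensional $\mathfrak{sl}_2$-module. Its set of weights $b\Lm_i-\beta+\sW(Z)$ is therefore $s_i$-stable. In other words, $\sW(Z)$ is stable under $\gamma\mapsto s_i\gamma+a\al_i$.

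Put $\mu_M(\xi)=\max\{(\xi,\gamma)\mid\gamma\in\sW(M)\}$. By (R1),
\[
\sW(X)\subset\sW(Z)\subset\sW(X)+[0,b]\al_i,\qquad a\al_i+\sW(Y)\subset\sW(Z)\subset[0,a]\al_i+\sW(Y).
\]
For $(\xi,\al_i)\ge0$ we obtain
\[
\mu_Y(\xi)=\mu_Z(\xi)-a(\xi,\al_i)=\mu_Z(s_i\xi)=\mu_X(s_i\xi).
\]
Thus $\mu_Y(s_iu\Lm)=\mu_X(u\Lm)$ for $\Lm\in P_+$. Finally, $M\in\scC_u$ means that $\mu_M(u\Lm)=0$ for all $\Lm\in P_+$, and $M\in\scC_{*,u}$ means that $\mu_M(u\Lm)=-(u\Lm,\wt M)$ for all $\Lm\in P_+$.
\end{proof}

\begin{lem}\label{trunc}
Let $u\in W$.
\begin{enumerate}
\item If $M\in\scC_{*,u}$ and $N\in\scC_u$ have simple heads, so does $M\circ N$.
\item Every $X\in\cB$ is uniquely of the form $X'\hc X''$ with $X'\in\cB_{*,u}$ and $X''\in\cB_u$. We write $t_uX=X'$.
\item If $s_ju>u$, then $t_u\tf_jX=\tf_jt_uX$ and $\vep_j(t_uX)=\vep_j(X)$.
\item If $s_ju<u$ and $\vep_j^*(X)=0$, then $t_{s_ju}\sS_jX=\sS_jt_uX$.
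\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\beta=-\wt M$ and $\gamma=-\wt N$. Since $\sW^*(M)\cap\sW(N)=\{0\}$, the shuffle lemma gives $e(\beta,\gamma)(M\circ N)=M\ot N$. This subspace generates $M\circ N$. It has a simple head, because simple modules are absolutely simple. Every proper submodule of $M\circ N$ meets $M\ot N$ inside its radical, so the sum of all proper submodules is proper.

(2) If $X=X'\hc X''$ and $\gamma=-\wt X''$, then $\gamma\in\sW^*(X)\subset\gamma+uQ_+$. This determines $\gamma$, and the corresponding restriction of $X$ is $X'\ot X''$. This proves uniqueness.

For existence we use induction on $\ell(u)$, the case $u=e$ being trivial. Let $s_iu<u$, write $X=\tf_i^{*n}X_1$ with $\vep_i^*(X_1)=0$, and decompose $\sS_iX_1=Y'\hc Y''$ with respect to $s_iu$. Both factors have $\vep_i=0$. By Lemmas~\ref{quot} and \ref{refl}, $X_1=\sS_i^{-1}Y'\hc\sS_i^{-1}Y''$ is a decomposition with respect to $u$. Applying (1) with $N=\sS_i^{-1}Y''\circ L(i^n)$ gives $X=\sS_i^{-1}Y'\hc\tf_i^{*n}\sS_i^{-1}Y''$.

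(3) By (1), $L(j)\circ X'\circ X''$ has a simple head, so $\tf_jX=(\tf_jX')\hc X''$. Also $\vep_j(X')\le\vep_j(X)\le\vep_j(X')+\vep_j(X'')$ and $\vep_j(X'')=0$.

(4) Both $X'$ and $X''$ have $\vep_j^*=0$. Apply Lemmas~\ref{quot} and \ref{refl}.
\end{proof}

\subsection{A Kashiwara embedding for $\scC_{*,u}$}

\begin{pro}\label{emb}
Let $us_i>u$ and $\gamma=u\al_i$. Then $\cB_{*,us_i}\subset\cB_{*,u}$. For $X\in\cB_{*,u}$ we have $\wt X=\wt t_{us_i}X-n\gamma$ with $n\in\bbZ_{\ge0}$. The map
\[
\cB_{*,u}\longrightarrow\cB_{*,u}\ot B_\gamma,\qquad X\longmapsto t_{us_i}X\ot b_\gamma(n),
\]
is injective. For $j\in I_u$ it preserves $\vep_j$ and commutes with $\tf_j$. If $\gamma=\al_j$, then $t_{us_i}X=\te_j^{*\max}X$.
\end{pro}

\begin{proof}
Apply Lemma~\ref{refl} along a reduced word of $u$. This reduces the inclusion to the trivial case $u=e$. It also gives a bijection $\cB_{us_i,u}\to\cB_{s_i}=\{L(i^n)\mid n\ge0\}$ which transforms weights by $u^{-1}$. So $\cB_{us_i,u}$ consists of exactly one module of each weight $-n\gamma$, $n\ge0$. In the decomposition $X=t_{us_i}X\hc X''$ we have $\sW^*(X'')\subset\sW^*(X)$, so $X''\in\cB_{us_i,u}$. This proves the weight formula and injectivity.

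Let $j\in I_u$. If $\gamma\ne\al_j$, then $s_jus_i>us_i$ and Lemma~\ref{trunc}(3) applies. If $\gamma=\al_j$, then $X''=L(j^n)$ and $\vep_j^*(t_{us_i}X)=0$, so the map is the one in (R2).
\end{proof}

\section{Localization of the category $\scC_{w,v}$}

\subsection{Determinantial modules}
For $v\le w$ and $\Lm\in P_+$, let $C_\Lm=C_\Lm^{w,v}=\mathbf M(w\Lm,v\Lm)$ be the determinantial module. It belongs to $\cB_{w,v}$ and has weight $w\Lm-v\Lm$. The dimension of $e(\nu)C_\Lm$ is the coefficient of the extremal vector $u_{w\Lm}$ in $f_{\nu_1}\cdots f_{\nu_n}u_{v\Lm}\in V(\Lm)$. We need the following properties.

\begin{enumerate}
\item[(D1)] $C_\Lm\circ C_{\Lm'}\cong C_{\Lm+\Lm'}$. The module $C_\Lm$ is real and has an affinization, so $C_\Lm\circ X$ has a simple head for all $X\in\cB$. If $X\in\cB_{w,v}$, then $C_\Lm\circ X\cong X\circ C_\Lm$ is simple.
\item[(D2)] If $s_iw<w$ and $s_iv>v$, then
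\[
\vep_i(C_\Lm)=-\lan h_i,w\Lm\ran,\quad \te_i^{\max}C_\Lm=C_\Lm^{s_iw,v},\quad
\vep_i^*(C_\Lm)=\lan h_i,v\Lm\ran,\quad \te_i^{*\max}C_\Lm=C_\Lm^{w,s_iv}.
\]
\item[(D3)] If $s_iv>v$, then $\vep_i^*(C_\rho)\le\lan h_i,v\rho\ran$, and equality implies $s_iv\le w$.
\end{enumerate}

For (D1) and (D2) see \cite[\S4]{strat}, \cite[\S3]{Loc} and \cite[\S4]{Loc2}. Property (D3) follows from the character. Indeed, for $n=\lan h_i,v\rho\ran$ the vector $f_i^nu_{v\rho}$ is a multiple of $u_{s_iv\rho}$ and is killed by $f_i$, while $u_{w\rho}\in U(\frn_-)u_{s_iv\rho}$ only if $s_iv\le w$.

\subsection{Localization}

\begin{thm}[{\cite{Loc}, \cite[\S4]{Loc2}}]\label{loc}
The modules $C_{\Lm_i}$ form a real commuting family of graded braiders in $\scC_{*,v}$, and they are central in $\scC_{w,v}$. The inclusion $\scC_{w,v}\subset\scC_{*,v}$ induces an equivalence of the two localizations, which we denote by $\tC_{w,v}$. It has the following properties.
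\begin{enumerate}
\item The category is abelian, and the functor $\Phi:\scC_{*,v}\to\tC_{w,v}$ is exact and monoidal. It inverts the braider morphisms $R_{C_\Lm}(M):C_\Lm\circ M\to M\circ C_\Lm$. The objects $\Phi(C_\Lm)$ extend to invertible central objects $C_\lm$, $\lm\in P$, with $C_\lm\circ C_\mu\cong C_{\lm+\mu}$.
\item Every object has the form $\Phi(N)\circ C_\lm$. The space of morphisms $\Phi(M)\to\Phi(N)\circ C_\lm$ is the inductive limit over $\Lm$ of $\mathrm{Hom}(C_\Lm\circ M,\,N\circ C_{\lm+\Lm})$.
\item The simple objects are the $C_\lm\circ\Phi(S)$ with $\lm\in P$ and $S\in\cB_{w,v}$. Two pairs $(\lm,S)$ and $(\lm',S')$ give the same object if and only if $C_{\lm+\Lm}\circ S\cong C_{\lm'+\Lm}\circ S'$ for $\Lm\gg0$.
\end{enumerate}
\end{thm}

\begin{lem}\label{head}
If $M\in\scC_{*,v}$ has a simple head $T$ and $\Phi(T)\ne0$, then $\Phi(T)$ is simple and is the head of $\Phi(M)$.
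\end{lem}

\begin{proof}
It suffices to show that every subobject $A$ of $\Phi(M)$ is $\Phi(N)$ for a submodule $N\subset M$. For then every proper subobject lies in $\Phi(\mathrm{rad}\,M)$, which is proper.

We use the method of \cite{simple}. By Lemma~3.1 there and its mirror image, if $N_1\subset M_1\circ M$ and $N_2\subset M\circ M_2$ satisfy $M_1\circ N_2\subset N_1\circ M_2$, then some $N\subset M$ satisfies $M_1\circ N\subset N_1$ and $N_2\subset N\circ M_2$.

Represent $\Phi(M)\to\Phi(M)/A$ by a homomorphism defined on $C\circ M$, where $C=C_\Lm$, and let $N_1$ be its kernel. Then $\Phi(N_1)=C\circ A$. Put $N_2=R_C(M)(N_1)$. Since $R_C(C)$ is a non-zero scalar, $R_C(C\circ M)$ is a non-zero multiple of $C\circ R_C(M)$. By functoriality it maps $C\circ N_1$ into $N_1\circ C$. Thus $C\circ N_2\subset N_1\circ C$, and we obtain $N$ with $C\circ N\subset N_1$ and $N_2\subset N\circ C$. As $\Phi$ inverts $R_C(M)$ and $R_C(N)$, these inclusions give $\Phi(N_1)=C\circ\Phi(N)$. Hence $A=\Phi(N)$.
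\end{proof}

\section{Coordinates of simple modules}\label{coord}

Let $X\in\cB_{*,v}$. Define $X_k\in\cB_{*,v_k}$ by $X_\ell=X$ and
\[
X_{k-1}=X_k\quad(k\notin K),\qquad X_{k-1}=t_{v_ks_{i_k}}X_k\quad(k\in K).
\]
For $k\in K$ define $x_k\ge0$ by $\wt X_k=\wt X_{k-1}-x_k\gamma_k$. By Proposition~\ref{emb} and Lemma~\ref{subword}, the map
\[
\cB_{*,v}\longrightarrow\cB\ot\bbB_{\bfi,v},\qquad X\longmapsto X_0\ot x,
\]
is injective and preserves weights. For $j\in I_v$ it preserves $\vep_j$ and commutes with $\tf_j$.

\begin{df}
Let $\cD=\cD_{\bfi,v}=\{X\in\cB_{*,v}\mid X_0=\one\}$. Let $\Psi=\Psi_{\bfi,v}:\cD\to\bbB_{\bfi,v}$ be the injection $X\mapsto x$.
\end{df}

For $X\in\cB_{*,v}$ and $j\in I_v$, the tensor product rule gives
\begin{equation}\label{rule}
\tf_jX\in\cD\iff X\in\cD\ \text{ and }\ \vep_j(\Psi X)\ge0.
\end{equation}
In this case $\Psi(\tf_jX)=\tf_j\Psi(X)$. For all $X\in\cD$ we have $\vep_j(X)=\max(0,\vep_j(\Psi X))$.

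\begin{lem}\label{stepA}
Let $i=i_1\in I_v$, and write $\cD',\Psi'$ for the data of $(\bfi',v)$. Then $\cD'\subset\cD$, with $\Psi=(0,\Psi')$ on $\cD'$. The set $\cD$ is stable under $\tf_i$, and $\Psi\tf_i=\tf_i\Psi$. For $X\in\cB_{*,v}$ and $X'=\te_i^{\max}X$ we have $X\in\cD\iff X'\in\cD'$, and in this case $\vep_i(\Psi'X')\le0$.
\end{lem}

\begin{proof}
By construction $\cD'=\{X\in\cD\mid x_1=0\}$. On $\cD$ we have $\vep_i(\Psi X)\ge x_1\ge0$, so \eqref{rule} shows that $X\in\cD\iff\tf_iX\in\cD$. If $X'\in\cD$ has $\vep_i(X')=0$ and coordinates $(x_1,y)$, then $\max(x_1,\vep_i(y)+2x_1)\le0$. Hence $x_1=0$ and $\vep_i(y)\le0$.
\end{proof}

\begin{lem}\label{stepB}
Let $j\in I_{w,v}$, $X\in\cB_{*,s_jv}$ and $Z=\tf_j^n\sS_jX\in\cB_{*,v}$ with $n\gg0$. Then $X\in\cD_{\bfi,s_jv}$ if and only if $Z\in\cD_{\bfi,v}$. In this case $\Psi_{\bfi,s_jv}(X)=p_j\Psi_{\bfi,v}(Z)$.
\end{lem}

\begin{proof}
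We compare the sequences $X_k$ and $Z_k$ by Lemma~\ref{subword}. Let $r=\max K_j$. For $k\in K$ with $k>r$, the element $u=v_ks_{i_k}$ satisfies $s_ju>u$, and the two steps are $t_{s_ju}$ and $t_u$. Lemma~\ref{trunc}(3),(4) give $Z_k=\tf_j^n\sS_jX_k$ for all $k\ge r$. Comparing weights, we get $z_k=x_k$ for $k>r$.

At $k=r$ we have $Z_{r-1}=\te_j^{*\max}\tf_j^n\sS_jX_r=X_r=X_{r-1}$, and the remaining steps coincide. So $Z_0=X_0$, and $x$ is obtained from $z$ by deleting $z_r$. Since $z_r\to\infty$ with $n$, Lemma~\ref{string} gives $x=p_j(z)$.
\end{proof}

The following theorem is the main step.

\begin{thm}\label{key}
\begin{enumerate}
\item $\cB_{w,v}\subset\cD$.
\item For $X\in\cB_{*,v}$ and $\Lm\in P_+$ we have $C_\Lm\hc X\in\cD\iff X\in\cD$. In this case $\Psi(C_\Lm\hc X)=\Psi(X)+\bfh_\Lm$.
\item If $X\in\cD$, then $C_\Lm\hc X\in\cB_{w,v}$ for $\Lm\gg0$.
\item Let $\mu\in P$ satisfy $m_k(\mu)>0$ for $1\le k\le\ell$. For every $x\in\bbB_{\bfi,v}$ we have $x+n\bfh_\mu\in\Psi(\cD)$ for $n\gg0$.
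\end{enumerate}
\end{thm}

\begin{proof}
Since $\Psi$ is injective, (2) implies $C_\Lm\hc(C_{\Lm'}\hc X)=C_{\Lm+\Lm'}\hc X$ on $\cD$. So once (2) is known, it suffices to find one $\Lm$ in (3).

We use induction on $\ell$, the case $\ell=0$ being trivial. Put $i=i_1$ and $w'=s_iw$. Since $L(i)\in\scC_w$, a simple module $X$ lies in $\scC_w$ if and only if $\te_i^{*\max}X$ does. By Lemma~\ref{refl} and \eqref{saito},
\begin{equation}\label{test}
X\in\cB_w\iff\tf_i^{*\,d_i(X)}\,\te_i^{\max}X\in\cB_{w'} .
\end{equation}

\smallskip\noindent
\emph{Case 1: $s_iv>v$.} Then $v\le w'$. Put $C'_\Lm=C_\Lm^{w',v}$. For $X\in\cB_{*,v}$ put $a=\vep_i(X)$ and $X'=\te_i^aX\in\cB_{*,v}$.

(1) If $X\in\cB_{w,v}$, then $X'\in\cB_{w',v}$ by \eqref{test}, because $\scC_{w'}$ is closed under $E_i^*$. So $X'\in\cD'$, and $X\in\cD$ by Lemma~\ref{stepA}.

(2) Put $m=m_1(\Lm)=-\lan h_i,w\Lm\ran$. By (D2), $C_\Lm=\tf_i^mC'_\Lm$ and $\vep_i(C_\Lm)=m$. Since $L(i)\in\scC_{w,v}$ commutes with $C_\Lm$, the module $C_\Lm\circ X$ is a quotient of $L(i^{a+m})\circ C'_\Lm\circ X'$. Hence $\vep_i(C_\Lm\hc X)\ge a+m$, and equality holds by (R1). Apply $E_i^{(a+m)}$ to $C_\Lm\circ X\to C_\Lm\hc X$. We get $\te_i^{\max}(C_\Lm\hc X)=C'_\Lm\hc X'$, that is,
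\begin{equation}\label{A}
C_\Lm\hc X=\tf_i^{a+m}(C'_\Lm\hc X'),\qquad \vep_i(C'_\Lm\hc X')=0 .
\end{equation}
Now (2) follows from the induction hypothesis and Lemmas~\ref{stepA} and \ref{first}(1).

(3) By (2), \eqref{A} and induction, we may replace $X$ by some $C_\Lm\hc X$ and assume that $X'\in\cB_{w',v}$. Put
\[
Z_n=C_{n\rho}\hc X=\tf_i^{a+nm_1(\rho)}(X'\circ C'_{n\rho}),\qquad \kappa=\lan h_i,v\rho\ran-\vep_i^*(C'_\rho).
\]
Then $\kappa\ge0$ by (D3), and $d_i(C'_\rho)=m_1(\rho)-\kappa$. The function $d_i$ is additive on simple convolution products, so (R3) gives
\[
c:=d_i(Z_n)=\max\bigl(0,\ d_i(X')-a-n\kappa\bigr).
\]
By \eqref{test} we must show that $\tf_i^{*c}(X'\circ C'_{n\rho})\in\cB_{w'}$ for some $n$. If $\kappa>0$, then $c=0$ for large $n$, and we are done.

Let $\kappa=0$. Then $c$ is independent of $n$, and $i\in I_{w',v}$ by (D3). Thus $\vep_i(\Psi'\one)=0$ by Lemma~\ref{subword}, and \eqref{rule} gives $L(i^c)\in\cD'$. By induction, $A=C'_{n\rho}\hc L(i^c)$ lies in $\scC_{w'}$ for large $n$. The module $X'\circ C'_{n\rho}\circ L(i^c)$ has the simple head $\tf_i^{*c}(X'\circ C'_{n\rho})$ and the non-zero quotient $X'\circ A\in\scC_{w'}$. So that head lies in $\scC_{w'}$.

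(4) After adding a multiple of $\bfh_\mu$ we may assume $x_1\ge0$. By Lemma~\ref{first} there are $b\ge0$ and $y$ such that
\[
x+n\bfh_\mu=\tf_i^{b+nm_1(\mu)}(0,\,y+n\bfh'_\mu)\qquad(n\ge0).
\]
For large $n$ this lies in $\Psi(\cD)$, by induction and Lemma~\ref{stepA}.

\smallskip\noindent
\emph{Case 2: $u=s_iv<v$.} The theorem holds for $(\bfi',u)$ by induction, and for $(\bfi,u)$ by Case~1. By Lemma~\ref{refl}, $\sS_i$ maps $\cB_{*,v}$ bijectively onto $\{Y\in\cB_{*,u}\mid\vep_i(Y)=0\}$, and it maps $\cB_{w,v}$ onto $\cB_{w',u}$. Lemmas~\ref{stepA} and \ref{stepB} give, for $X\in\cB_{*,v}$,
\begin{equation}\label{B1}
X\in\cD_{\bfi,v}\iff\sS_iX\in\cD_{\bfi,u}\iff\sS_iX\in\cD_{\bfi',u}.
\end{equation}
The map $p_i\Psi_{\bfi,u}$ is invariant under $\tf_i$. So in this case $\Psi_{\bfi,v}(X)=p_i\Psi_{\bfi,u}(\sS_iX)$.

By (D2) we have $d_i(C_\Lm^{w,u})=0$, and \eqref{saito} gives $\sS_iC_\Lm^{w,v}=C_\Lm^{w',u}$. By Lemma~\ref{quot} and \eqref{A},
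\begin{equation}\label{B2}
\sS_i(C_\Lm^{w,v}\hc X)=C_\Lm^{w',u}\hc\sS_iX=\te_i^{\max}(C_\Lm^{w,u}\hc\sS_iX).
\end{equation}
Statements (1) and (3) now follow from those for $(\bfi',u)$. Statement (2) follows from that for $(\bfi,u)$, since $p_i$ commutes with translation by $\bfh_\Lm$.

For (4), write $x=p_i(z)$. For large $n$ we have $z+n\bfh_\mu=\Psi_{\bfi,u}(Z)$ with $Z\in\cD_{\bfi,u}$. Then $X=\sS_i^{-1}\te_i^{\max}Z$ lies in $\cD_{\bfi,v}$ and has the coordinates $x+n\bfh_\mu$.
\end{proof}

\section{Crystal Structure on $\bbB(\tC_{w,v})$}

\begin{pro}\label{bij}
We have $\cD_{\bfi,v}=\{S\in\cB_{*,v}\mid\Phi(S)\ne0\}$. There is a bijection
\[
\tPsi=\tPsi_{\bfi,v}:\bbB(\tC_{w,v})\longrightarrow\bbB_{\bfi,v},\qquad
C_\lm\circ\Phi(S)\longmapsto\bfh_\lm+\Psi(S)\quad(\lm\in P,\ S\in\cD).
\]
\end{pro}

\begin{proof}
First take $S\in\cB_{w,v}$. By Theorem~\ref{loc}(3) and Theorem~\ref{key}(1),(2), the formula gives a well-defined injective map.

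Let $S\in\cD$ and $\Lm\gg0$. By Theorem~\ref{key}(3), $C_\Lm\circ\Phi(S)$ has the non-zero quotient $\Phi(C_\Lm\hc S)$. Thus $\Phi(S)$ is non-zero, hence simple by Lemma~\ref{head}, and $\Phi(S)\cong C_{-\Lm}\circ\Phi(C_\Lm\hc S)$. So the formula holds for all $S\in\cD$. Surjectivity follows from Theorem~\ref{key}(4) with $\mu=\rho$.

Conversely, let $S\in\cB_{*,v}$ with $\Phi(S)\ne0$. Then $\Phi(S)\cong\Phi(T)\circ C_\lm$ for some $T\in\cB_{w,v}$ and $\lm\in P$. This isomorphism is represented by a non-zero map $C_\Lm\circ S\to T\circ C_{\lm+\Lm}$. Hence $C_\Lm\hc S\in\cB_{w,v}$, and $S\in\cD$ by Theorem~\ref{key}(1),(2).
\end{proof}

In particular $\cD$ does not depend on $\bfi$. For $v=e$ it is the Demazure crystal, by \cite{Loc2}. By \eqref{rule} and Lemma~\ref{subword}, $\Phi(L(j))$ is defined and non-zero exactly when $j\in I_{w,v}$.

Let $j\in I_{w,v}$ and $X\in\bbB(\tC_{w,v})$. Call a presentation $X=C_\lm\circ\Phi(S)$, $S\in\cB_{*,v}$, \emph{$j$-admissible} if $\Phi(\tf_jS)\ne0$. Using such a presentation, put
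\begin{equation}\label{ops}
\widetilde F_jX=C_\lm\circ\Phi(\tf_jS),\qquad \vep_j(X)=\vep_j(S)-\lan h_j,w\lm\ran .
\end{equation}
For any presentation put $\wt X=\wt S+w\lm-v\lm$, and let $\varphi_j=\vep_j+\lan h_j,\wt\ran$. For $j\notin I_{w,v}$ the operators are $0$ and $\vep_j=\varphi_j=-\infty$.

\begin{thm}\label{iso}
Let $j\in I_{w,v}$. Every simple object $X$ has a $j$-admissible presentation, and \eqref{ops} does not depend on its choice. The operator $\widetilde F_j$ is bijective, and
\[
\widetilde F_jX=\hd\bigl(\Phi(L(j))\circ X\bigr).
\]
With $\widetilde E_j=\widetilde F_j^{-1}$, the set $\bbB(\tC_{w,v})$ is a crystal, and $\tPsi_{\bfi,v}$ is an isomorphism of crystals onto $\bbB_{\bfi,v}$.
\end{thm}

\begin{proof}
By Proposition~\ref{bij} and \eqref{rule}, a presentation is $j$-admissible if and only if $\vep_j(\Psi S)\ge0$. Let $x=\tPsi(X)$ and $\mu=-w^{-1}\rho$. Then $m_k(\mu)=\lan h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\rho\ran>0$ for all $k$, and $\vep_j(x+n\bfh_\mu)=\vep_j(x)+n$. By Theorem~\ref{key}(4), for large $n$ there is $S\in\cD$ with $\Psi(S)=x+n\bfh_\mu$. The presentation $X=C_{-n\mu}\circ\Phi(S)$ is then $j$-admissible.

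For any $j$-admissible presentation, \eqref{rule} and Lemma~\ref{transl} give
\[
\tPsi\bigl(C_\lm\circ\Phi(\tf_jS)\bigr)=\bfh_\lm+\tf_j\Psi(S)=\tf_jx,\qquad \vep_j(S)-\lan h_j,w\lm\ran=\vep_j(x).
\]
Also $\wt X=\wt x$. So all the data are well defined, and they correspond to those of $\bbB_{\bfi,v}$ under the bijection $\tPsi$. Finally $\Phi(L(j))\circ X\cong C_\lm\circ\Phi(L(j)\circ S)$, whose head is $\widetilde F_jX$ by Lemma~\ref{head}.
\end{proof}

For $(w,v)=(w_0,e)$ every presentation is admissible, and \eqref{ops} and $\tPsi$ are the formulas of \cite{N2}.

\begin{cor}\label{strings}
For $j\in I_{w,v}$, the map $\tPsi_{\bfi,s_jv}^{-1}\,p_j\,\tPsi_{\bfi,v}$ does not depend on $\bfi$. It identifies $\bbB(\tC_{w,s_jv})$ with the set of $j$-strings of $\bbB(\tC_{w,v})$.
\end{cor}

\begin{proof}
By Lemmas~\ref{string} and \ref{stepB}, the fiber over $C_\lm\circ\Phi(S)$, $S\in\cB_{w,s_jv}$, is the $j$-string through $C_\lm\circ\Phi(\tf_j^n\sS_jS)\in\bbB(\tC_{w,v})$ for $n\gg0$.
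\end{proof}

\begin{ex}
Let $\frg=\mathfrak{sl}_3$, $w=w_0$ and $v=s_1$, so that $I_{w,v}=\{2\}$. The simple objects are $L(2)^{\circ a}\circ(L(1)\hc L(2))^{\circ b}$ with $a,b\in\bbZ$, and $\widetilde F_2$ increases $a$ by $1$. The coordinates are $(b,a+b)$ in $\bbB_{121,v}=B_{\al_1}\ot B_{\al_2}$, and $(a,b)$ in $\bbB_{212,v}=B_{\al_2}\ot B_{\al_1+\al_2}$.
\end{ex}

\section{Tropicalization of Open Richardson Varieties}

Let $G$ be the minimal complex Kac--Moody group of the transposed Cartan matrix. Its simple coroots are the $\al_i$ and its simple roots are the $h_i$. Let $B^\pm\supset U^\pm$ be the opposite Borel subgroups and their unipotent radicals. Let $\phi_i:SL_2\to G$ be the standard homomorphisms, with root subgroups $\sx_i(a)\in U^+$ and $\sy_i(a)\in U^-$. Let $U_i^\pm\subset U^\pm$ be the unipotent radicals of the minimal parabolic subgroups; they are normalized by $\phi_i(SL_2)$. Put
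\[
\dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Y_i(c)=\phi_i\begin{pmatrix}c&0\\1&c^{-1}\end{pmatrix}=\sy_i(c^{-1})\,\al_i(c)=\sx_i(c)\,\dot s_i\,\sx_i(c^{-1}).
\]
For $c\in\mathbb R_{>0}^K$ define
\[
\theta_{\bfi,v}(c)=g_1\cdots g_\ell B^+,\qquad g_k=\begin{cases}Y_{i_k}(c_k)&(k\in K),\\ \dot s_{i_k}&(k\notin K).\end{cases}
\]
This point lies in the open Richardson variety $(B^+wB^+\cap B^-vB^+)/B^+$. Since $\bfi$ is reduced, it determines every $g_1\cdots g_kB^+$, so $\theta_{\bfi,v}$ is injective. Up to an invertible monomial change of variables, it is the Marsh--Rietsch parametrization \cite{MR,BH1}.

Put $H(u)=U^-\cap\dot uU^+\dot u^{-1}$. This is the stabilizer of $\dot uB^+$ in $U^-$, and it lies in $U_j^-$ when $j\in I_u$. For $j\in I_v$ we may therefore define a function $\chi_j$ on $B^-vB^+/B^+$ by $\chi_j(g\,\sy_j(a)\dot vB^+)=a$, where $g\in U_j^-$. As in \cite{BK,N1}, put
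\[
e_j^t(\xi)=\sx_j\Bigl(\frac{t-1}{\chi_j(\xi)}\Bigr)\xi .
\]
For a subtraction-free rational map, $\Trop$ replaces $(+,\times,/)$ by $(\min,+,-)$ and positive constants by $0$. It respects composition.

\begin{thm}\label{trop}
Let $\bfi$ and $\bfj$ be reduced words of $w$.
\begin{enumerate}
\item For $j\in I_{w,v}$, the function $\chi_j\theta_{\bfi,v}$ and the map $\theta_{\bfi,v}^{-1}e_j^t\theta_{\bfi,v}$ are subtraction-free. The first tropicalizes to $-\vep_j$. The second tropicalizes to $\tf_j$ when $t$ is given the tropical value $1$.
\item The transition map $T_v=\theta_{\bfj,v}^{-1}\theta_{\bfi,v}$ is defined and subtraction-free, and
\[
\Trop T_v=\tPsi_{\bfj,v}\,\tPsi_{\bfi,v}^{-1}.
\]
\end{enumerate}
\end{thm}

The positivity of $T_v$ is known (see \cite{BH1}); the point of (2) is the displayed equality.

\begin{proof}
(1) For $k\in K$ put $Y^{(k)}(c)=\dot v_kY_{i_k}(c)\dot v_k^{-1}\in B^-$. Let $b_k(c)$ be the ordered product of the $Y^{(l)}(c_l)$ over $l\in K$, $l\le k$. Then $\theta_{\bfi,v}(c)=b_\ell(c)\dot vB^+$. Put
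\[
z_k=c_k^{-1}\prod_{l\in K,\ l<k}c_l^{-\lan h_j,\gamma_l\ran}\quad(k\in K_j),\qquad z_k=0\quad(k\notin K_j),
\]
and write $z_{\le k}$, $z_{>k}$, etc.\ for partial sums. Moving the torus factors to the right gives $\chi_j\theta_{\bfi,v}=\sum_kz_k$. Since $\Trop z_k=-\sigma_k$ for $k\in K_j$, this tropicalizes to $-\vep_j$.

The groups $H(v_k)$ increase with $k$. For $k\in K$ we have $H(v_k)=U^-\cap\dot v_kU_{i_k}^+\dot v_k^{-1}$, which is normalized by $Y^{(k)}(c)$.

Let $k\in K\setminus K_j$ and $y=\dot v_k\sy_{i_k}(c^{-1})\dot v_k^{-1}$. Then $y\in U_j^-$ and $\sx_j(a)\in\dot v_kU_{i_k}^+\dot v_k^{-1}$. Their commutator lies in both groups, hence in $H(v_k)$. Thus
\begin{equation}\label{comm}
\sx_j(a)Y^{(k)}(c)\in Y^{(k)}(c)\,\sx_j\bigl(ac^{-\lan h_j,\gamma_k\ran}\bigr)H(v_k).
\end{equation}
For $k\in K_j$, conjugation by $\dot v_k$ takes $\phi_{i_k}$ to $\phi_j$. So $Y^{(k)}=Y_j$, and
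\[
\sx_j(a)Y_j(c)=Y_j(c+a)\,\sx_j\Bigl(\frac{a}{c(c+a)}\Bigr).
\]
By induction on $k$, as long as the denominators are non-zero,
\begin{equation}\label{move}
\begin{gathered}
\sx_j(a)\,b_k(c)\in b_k(c')\,\sx_j(a_k)H(v_k),\\
c'_k=c_k\,\frac{1+az_{\le k}}{1+az_{<k}},\qquad
a_k=\frac{a}{1+az_{\le k}}\prod_{l\in K,\ l\le k}c_l^{-\lan h_j,\gamma_l\ran}.
\end{gathered}
\end{equation}
Both $\sx_j(a_\ell)$ and $H(v)$ fix $\dot vB^+$. Hence $e_j^t$ is given by
\[
c'_k=c_k\,\frac{tz_{\le k}+z_{>k}}{tz_{<k}+z_{\ge k}} .
\]
Let $\tf_j$ act on $x$ at $k_0$, and give $t$ the tropical value $1$. Then $\Trop(tz_{\le k}+z_{>k})(x)$ equals $-\vep_j(x)$ for $k<k_0$ and $1-\vep_j(x)$ for $k\ge k_0$. This proves (1).

\smallskip
(2) Put $\tau_v=\tPsi_{\bfj,v}\tPsi_{\bfi,v}^{-1}$. We use induction on $\ell(v)$.

For $v=e$, the map $T_e$ is defined and subtraction-free by the rank two formulas of \cite{BZ}. Both $\Trop T_e$ and $\tau_e$ fix the origin and commute with the $\tf_j$, by (1) and Theorem~\ref{iso}. They agree because $\bbB_{\bfi,e}$ is connected. This connectedness, proved in \cite{KN}, also follows from the above. Indeed, $\Psi(\cD)$ lies in the component of the origin by \eqref{rule}, and it contains $x+n\bfh_\rho$ and $n\bfh_\rho$ for large $n$. Translating by $-n\bfh_\rho$ joins $x$ to the origin.

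Assume (2) for $v$ and let $j\in I_{w,v}$. We prove it for $s_jv$. Let $r=\max K_j$ and
\[
\eta=\Bigl(\prod_{k\in K,\ k>r}Y^{(k)}(c_k)\Bigr)\dot vB^+ .
\]
This point is fixed by $H(v_r)$, and by every $\sx_j(a)$ because of \eqref{comm}. By Lemma~\ref{subword},
\[
\theta_{\bfi,v}(c)=b_{r-1}(c)\,\sx_j(c_r)\dot s_j\eta,\qquad
\theta_{\bfi,s_jv}\bigl((c_k)_{k\ne r}\bigr)=b_{r-1}(c)\,\dot s_j\eta .
\]
The group $H(v_{r-1})=H(v_r)=U_j^-\cap\dot v_rU_{i_r}^+\dot v_r^{-1}$ is normalized by $\phi_j(SL_2)$. So \eqref{move} gives, for any $s$,
\begin{equation}\label{last}
\sx_j(a)\,b_{r-1}(c)\,\sx_j(s)\dot s_j\eta=b_{r-1}(c')\,\sx_j(a_{r-1}+s)\dot s_j\eta .
\end{equation}

First take $\xi=\theta_{\bfi,v}(c)$, $s=c_r$ and $a=-1/\chi_j(\xi)$. Then $a_{r-1}=-c_r$, and \eqref{last} reads
\[
e_j^0\,\theta_{\bfi,v}=\theta_{\bfi,s_jv}\,\pi_\bfi,\qquad
\pi_\bfi(c)_k=\begin{cases}c_k\,z_{>k}/z_{\ge k}&(k\in K_j\setminus\{r\}),\\ c_k&(k\notin K_j).\end{cases}
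\]
The map $\pi_\bfi$ is subtraction-free, and $\Trop\pi_\bfi=p_j$ by \eqref{pj}.

Next take $s=0$ and $a=1$. We obtain a subtraction-free map $\varsigma$ with $\sx_j(1)\theta_{\bfi,s_jv}=\theta_{\bfi,v}\varsigma$. A computation in $SL_2$ shows that, for $\xi\in B^-vB^+/B^+$, the point $\sx_j(a)\xi$ remains in this cell unless $1+a\chi_j(\xi)=0$. Taking $a=-1$, we find $\chi_j\theta_{\bfi,v}\varsigma=1$. Hence $e_j^0\theta_{\bfi,v}\varsigma=\theta_{\bfi,s_jv}$ and $\pi_\bfi\varsigma=\mathrm{id}$. It follows that
\[
\theta_{\bfi,s_jv}=e_j^0\,\theta_{\bfj,v}\,T_v\,\varsigma=\theta_{\bfj,s_jv}\,\pi_\bfj\,T_v\,\varsigma .
\]
So $T_{s_jv}=\pi_\bfj T_v\varsigma$ is defined and subtraction-free. By induction and Corollary~\ref{strings},
\[
\Trop T_{s_jv}=p_j\,\tau_v\Trop\varsigma=\tau_{s_jv}\,p_j\Trop\varsigma=\tau_{s_jv}.\qedhere
\]
\end{proof}

This completes the proof of the Main Theorem.

\section{Applications and a further problem}

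\subsection{Connectedness}

\begin{pro}
The crystal $\bbB(\tC_{w,v})$ is connected if and only if $wv^{-1}$ lies in the parabolic subgroup generated by the $s_j$, $j\in I_v$.
\end{pro}

\begin{proof}
A coordinate $x_k$ with $\gamma_k\notin\{\al_j\mid j\in I_v\}$ is constant on components. So in a connected crystal there is no such $k$, and $wv^{-1}=\prod_{k\in K}s_{\gamma_k}$ lies in the parabolic subgroup.

Conversely, let $w=yv$ with $y$ in this subgroup. Then $\ell(w)=\ell(y)+\ell(v)$. Take for $\bfi$ a reduced word of $y$ followed by one of $v$. Then $\bbB_{\bfi,v}$ is the ordinary cellular crystal of $y$, which is connected.
\end{proof}

Adding operators for the remaining $j\in I$ cannot restore connectedness in general. For $\frg=\mathfrak{sl}_3$, $w=s_1s_2$ and $v=s_1$, the simple objects have the weights $\bbZ(\al_1+\al_2)$. Any $\frg$-crystal with these weights has no arrows.

\subsection{Non-reduced words}
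The definition of $\bbB_{\bfi,v}$ makes sense for any word $\bfi$ containing a reduced word of $v$ as a subword. These crystals are also categorified. We enlarge the Cartan matrix, following the thickening idea of Bao and He \cite{BH2}.

\begin{cor}
For any such $\bfi$ and $v$, the crystal $\bbB_{\bfi,v}$ is the crystal of simple objects of a monoidal Serre subcategory of some $\tC_{\hat w,v}$. In particular, this applies to every tensor product $B_{i_1}\ot\cdots\ot B_{i_\ell}$.
\end{cor}

\begin{proof}
Add indices $o_1,\dots,o_{\ell-1}$ to $I$, with $(\al_{o_k},\al_{o_l})=2\delta_{kl}$ and $(\al_{o_k},\al_i)=-(\al_i,\al_i)$ for $i\in I$. Each $s_is_{o_k}$ has infinite order. So no braid move applies to $i_1o_1i_2o_2\cdots o_{\ell-1}i_\ell$, and this is a reduced word of an element $\hat w$. The root attached to the letter $o_k$ lies in $\al_{o_k}+Q$, where $Q$ is the original root lattice. The other roots are those of $(\bfi,v)$. Take the subcategory of objects with weights in $Q$. By Theorem~\ref{iso}, its simple objects are those whose coordinates at all the $o_k$ vanish. They form $\bbB_{\bfi,v}$ under the operators indexed by the original $I_v$.
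\end{proof}

\subsection{Operator $\tilde\fra$}
For a reduced word $j_1\cdots j_m$ of $v$ put $\fra_v=\fra\,\sS_{j_m}\cdots\sS_{j_1}$. It does not depend on the word, by the braid relations for Saito reflections \cite{Sai}. By Lemma~\ref{refl} its domain is exactly $\cB_{*,v}$. Since $\fra\sS_i\fra=\sS_i^{-1}$, it is a bijection onto $\cB_{*,v^{-1}}$ with inverse $\fra_{v^{-1}}$. The next result extends, on simple objects, the operator $\tilde\fra$ of \cite{N2}. For $v=e$, compare the equivalence of categories in \cite{Loc2}.

\begin{pro}
There is a bijection
\[
\tilde\fra:\bbB(\tC_{w,v})\longrightarrow\bbB(\tC_{w^{-1},v^{-1}}),\qquad
C_\lm\circ\Phi(X)\longmapsto C_{-w\lm}\circ\Phi(\fra_vX)\quad(X\in\cD_{\bfi,v}).
\]
Hence $\bbB(\tC_{w,v})$ carries a second crystal structure, with operators indexed by $\{j\mid v<vs_j\le w\}$.
\end{pro}

\begin{proof}
Let $\bar\bfi=i_\ell\cdots i_1$ and $X\in\cB_{*,v}$. Apply the procedure of Sect.~\ref{coord} for $(\bar\bfi,v^{-1})$ to $\fra_vX$. Its first step uses the letter $i=i_1$.

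If $s_iv<v$, this step does nothing, and $\fra_vX=\fra_{s_iv}\sS_iX$. If $s_iv>v$, write $X=\tf_i^aX'$ with $\vep_i(X')=0$. By Lemma~\ref{quot}, $\fra_vX$ is a quotient of $\fra_vX'\circ\fra_vL(i^a)$. By Lemma~\ref{refl},
\[
\fra_vX'=\fra_{s_iv}\sS_i^{-1}X'\in\cB_{*,v^{-1}s_i},\qquad
\fra_vL(i^a)=\sS_{j_m}^{-1}\cdots\sS_{j_1}^{-1}L(i^a)\in\cB_{v^{-1}s_i}.
\]
So the step records $a$ and passes to $\fra_vX'$.

Thus the coordinates of $\fra_vX$ are found by reading $\bfi$ from the left and applying $\sS_{i_k}$ or $\te_{i_k}^{\max}$ successively to $X$. By Lemma~\ref{stepA} and \eqref{B1}, this process ends at $\one$ if and only if $X\in\cD_{\bfi,v}$. Hence $\fra_v\cD_{\bfi,v}=\cD_{\bar\bfi,v^{-1}}$.

By \eqref{A} and \eqref{B2}, replacing $X$ by $C_\Lm\hc X$ adds
\[
m_k(\Lm)=\lan h_{i_k},s_{i_{k-1}}\cdots s_{i_1}(-w\Lm)\ran
\]
to the integer recorded at $i_k$. This is the corresponding coordinate of $\bfh_{-w\Lm}\in\bbB_{\bar\bfi,v^{-1}}$. So $\tilde\fra$ is well defined by Proposition~\ref{bij} and Theorem~\ref{key}(2). The same construction for $(w^{-1},v^{-1})$ gives its inverse.
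\end{proof}

\noindent{\bf Problem.}
Suppose that $s_jv<v\le s_jw<w$. Then $L(j)$ lies in $\scC_w$ but not in $\scC_{*,v}$, and Theorem~\ref{iso} gives no operator for $j$. Describe the effect of $\tf_j$ on the modules $C_\Lm\circ S$, for $S\in\cB_{w,v}$ and $\Lm\gg0$, in terms of $\bbB_{\bfi,v}$.

\end{document}
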